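\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gf}{G_{\rm f}}
\newcommand{\GY}{G_{\rm Y}}
\newcommand{\Dih}{{\rm Dih}}
\newcommand{\Aut}{{\rm Aut}}

\title{\bf Full Generic Symmetry Groups of\\ Complete Intersection Calabi-Yau Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the symmetries which a free quotient of a complete intersection Calabi-Yau three-fold has at a generic point of its complex structure moduli space. Using linear transformations and polynomial deformations, Lukas and Mishra found symmetries for 381 of 1695 quotients, with nine groups of order at most 18. We allow all automorphisms and all deformations. We prove that the generic symmetry group is finite unless the covering manifold is Schoen's, and we compute it in closed form for every free quotient of the Schoen manifold. Infinite groups occur, as do new finite groups and new R-symmetries. Together with three further families, this covers at least 279 of the 381 cases, including all 113 listed with an R-symmetry. Exactly 16 of these 113 have a generic R-symmetry, and at least 116 of the 381 have no generic symmetry at all.
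\end{abstract}

\tableofcontents

\section{Introduction}

Discrete symmetries restrict the couplings of a four-dimensional theory, and a string compactification can inherit them from automorphisms of the internal manifold. The most useful ones require no tuning of the complex structure. Heterotic models with Wilson lines are built on quotients $Y=X/\Gf$ of Calabi-Yau (CY) three-folds by freely-acting groups, so one would like to know the generic symmetries of such quotients.

The standard supply of examples consists of the complete intersections in products of projective spaces (CICYs)~\cite{CDLS}, with the 1695 free actions found by Braun~\cite{Braun}. Extending Witten's analysis of the quintic~\cite{Witten}, Lukas and Mishra~\cite{LM} searched these quotients for generic symmetries. They reported 381 non-trivial cases, 113 of them with an R-symmetry, and nine groups, of orders between 2 and 18. Their search has two limitations. It tests constant linear maps of the ambient space, so it can miss symmetries. It also tests them on polynomial deformations only. These often fill out a proper subspace of the moduli space~\cite{CCM,CGL}, so it can report symmetries which are not generic. We will see that both things happen.

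Later work has dealt with special loci in moduli space~\cite{CM} and with further free actions~\cite{GW,Wang}. In the course of classifying free actions, Wang~\cite{Wang} showed that all automorphisms are linear in a suitable presentation for 4874 entries of the CICY list. For another 2635 he verified a numerical condition which bounds the action on the Picard group. In both cases the automorphism group is finite. The use of the second Chern class to prove finiteness goes back to Wilson~\cite{Wilson97} and was developed in Refs.~\cite{OP,Tehrani}. Automorphisms which extend over all deformations were studied by Rohde~\cite{Rohde}, who calls them maximal. The Schoen manifold~\cite{Schoen} is known to have infinitely many automorphisms~\cite{Namikawa,GM}. Its free quotients by abelian groups which preserve its two elliptic fibrations were classified by Bouchard and Donagi~\cite{BD}, while Braun's list also contains actions which exchange the fibrations.

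In this paper we ask for the full group $\GY$ of automorphisms of $Y$ at a generic point of the entire moduli space. We first show that, for any CICY, the second Chern class is positive on all non-zero nef classes unless the manifold is Schoen's. For the Schoen manifold we then work with Mordell-Weil groups, and for the other manifolds with embeddings that every automorphism must respect. None of the derivations uses a computer.

Our results are as follows. The group $\GY$ is infinite exactly when $X$ is a Schoen manifold and the subgroup of $\Gf$ which preserves both elliptic fibrations has order at most four. This holds for all CICYs and all free actions, linear or not. For every free quotient of the Schoen manifold, $\GY$ is given by the single formula~\eqref{main}. We also find $\GY$ for all remaining quotients which Ref.~\cite{LM} lists with an R-symmetry, and for a number of others. In 97 of the 113 listed cases there is no generic R-symmetry. The comparison is made in Table~\ref{tab:compare}. We do not determine $\GY$ for all 1695 quotients, and Section~\ref{sec:results} says what is left.

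Section~\ref{sec:method} sets up the method and proves the finiteness statement. Section~\ref{sec:ex} applies the method to four families of examples. The results are collected in Section~\ref{sec:results} and we conclude in Section~\ref{sec:concl}. Appendix~\ref{app:proofs} completes two steps of the derivation for the Schoen manifold, and Appendix~\ref{app:table} tabulates the resulting groups.

\section{The method}\label{sec:method}

Let $X\subset\cA=\IP^{n_1}\times\dots\times\IP^{n_m}$ be a smooth connected complete intersection three-fold, cut out by polynomials of multi-degrees $(q_a^1,\dots,q_a^m)$ with $\sum_aq_a^i=n_i+1$. We exclude direct products, so $X$ is simply connected and $h^{1,0}=h^{2,0}=0$. The hyperplane classes are denoted by $J_i$, and $J=\sum_iJ_i$ is ample. Let $\Gf$ be a finite group acting freely on $X$, and let $Y=X/\Gf$.

An automorphism $g$ acts on the holomorphic three-form by $g^*\Omega=F(g)\Omega$. It is called regular if $F(g)=1$ and an R-symmetry otherwise. Its holomorphic Lefschetz number is $1-\overline{F(g)}$. R-symmetries therefore have fixed points, and $F=1$ on $\Gf$.

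\paragraph{Generic symmetries.}
Let $Y_t=X_t/\Gf$ be the Kuranishi family of $Y$. Its base is smooth of dimension $h^{2,1}(Y)$, and the family is universal at each point. The period map $t\mapsto\IC\Omega_t$ is an immersion, and $\Omega_t$ and its first derivatives span $H^{3,0}\oplus H^{2,1}$. We call $t$ very general if it avoids a suitable countable union of proper analytic subsets, and for such $t$ we define
\begin{equation}
 \GY=\Aut(Y_t)=N_{\Aut(X_t)}(\Gf)/\Gf\;.
\end{equation}
Every symmetry which exists throughout moduli space belongs to $\GY$. We will use four standard properties, which we recall with their reasons (compare Refs.~\cite{Rohde,Wilson92}).

(i) \emph{Every $g\in\GY$ extends to all nearby fibres.} There are countably many integral matrices acting on $H^3$. For each we discard the locus where $\Omega_t$ is an eigenvector, unless this locus is the whole base. At a remaining point, $g^*$ fixes all the lines $\IC\Omega_s$. As the period map is an immersion, $g$ acts trivially on the local deformation space.

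(ii) \emph{The group $\GY$ does not depend on $t$, and it acts on $Y$ itself if it preserves a class which is ample on $Y$.} Isomorphisms of polarised non-ruled manifolds survive specialisation in smooth families~\cite{MM}. Hence $g$ can be continued along any path on which some class $L$ and $g^*L$ both stay ample, and the ample cone is the same at all very general points. A generic symmetry can only be lost where the ample cone jumps.

(iii) \emph{If $g\in\GY$ has finite order, its fixed locus satisfies}
\begin{equation}\label{trace}
 \chi(Y^g)=2+2\,{\rm tr}\big(g\,|\,H^2(Y)\big)-2\big(1+h^{2,1}(Y)\big)\,{\rm Re}\,F(g)\;.
\end{equation}
Indeed, differentiating $g^*\Omega_t=F(g)\Omega_t$ shows that $g$ acts on $H^{3,0}\oplus H^{2,1}$ by the scalar $F(g)$, and Eq.~\eqref{trace} is the Lefschetz formula.

(iv) \emph{For very general $t$, a $\Gf$-invariant three-cycle of $X_t$ which lies in a divisor is zero in rational homology.} Such a cycle has zero period. A non-zero class in $H_3(Y,\IQ)$ cannot have zero period for all $t$, since it would annihilate $H^{3,0}\oplus H^{2,1}$ and its conjugate. We discard the countably many loci where one of these periods vanishes.

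\paragraph{Finiteness.}
Suppose that $c_2\cdot D>0$ for all non-zero nef classes $D$ on $X_t$, and hence on $Y_t$. Only finitely many integral ample classes then minimise $c_2\cdot D$. Their sum is an invariant polarisation, and so $\GY$ is finite~\cite{Wilson97}. By a Schoen manifold we mean a smooth fibre product $B\times_{\IP^1}B'$ of two relatively minimal rational elliptic surfaces with section. We will show:
\begin{center}
\emph{If $c_2\cdot D\le0$ for a non-zero nef class $D$ on a very general $X_t$, then $X$ is a Schoen manifold.}
\end{center}

We need a counting rule. Let $I$ be a set of rows of the configuration matrix, $\cA_I$ the product of the corresponding factors, and $d$ the dimension of the image of $X$ in $\cA_I$. Suppose that no $J_j$ with $j\notin I$ is numerically trivial on a component $A$ of the general fibre. Then exactly $\dim\cA_I-d$ equations involve only rows from $I$. There cannot be more, because their differentials are independent along $X$. To see that there cannot be fewer, note that the normal bundle $\bigoplus_a\cO_A({\bf q}_a)$ maps onto the trivial bundle of rank $\dim\cA_I-d$ given by the normal space to the image. A nef line bundle which is not numerically trivial has no non-zero map to $\cO_A$.

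Using this rule with $d=0$, we delete all rows with numerically trivial $J_i$, together with the equations which involve only these rows. Now join two rows if some equation involves both. The resulting graph is connected, since $X$ is not a product. By adjunction,
\begin{equation}\label{c2}
 c_2=\sum_{i<j}\Big(\sum_aq_a^iq_a^j\Big)J_iJ_j+\sum_i\sum_a\binom{q_a^i}{2}J_i^2\;.
\end{equation}
This identity is topological, and the $J_i$ remain nef on $X_t$ because ampleness is Zariski open. Set $b(\alpha,\beta)=D\cdot\alpha\cdot\beta$. All terms in $c_2\cdot D$ are non-negative. Hence $b(J_i,J_j)=0$ for joined rows, and $b(J_j,J_j)=0$ if row $j$ has an entry greater than one.

Let $I$ be the set of rows with $b(J_i,J)=0$. For $i\in I$, the Hodge index theorem for the ample class $J$ shows that $J_i$ is proportional to $D$ and that $D^2=0$. These $J_i$ lie in the radical of $b$. If $I$ is non-empty, all our conditions are thus conditions on intersection numbers of the $J_i$, and we may work on $X$ itself. Its image in $\cA_I$ is then a curve, the fibres have class proportional to $D$, and the counting rule applies with $d=1$.

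The form $b$ has at most one positive eigenvalue, again by the Hodge index theorem, and $b(J,J)>0$. Modulo the radical, the $J_j$ with $j\notin I$ are non-zero vectors in the closed forward light cone. Two such vectors are orthogonal only if they are null and proportional. If the rows outside $I$ formed a connected graph, we would obtain $b(J,J)=0$, a contradiction. This includes the case of a single row $j$, which by the counting rule occurs in fewer than $n_j+1$ equations and so has an entry greater than one. Hence $I$ is non-empty and the other rows fall into at least two components.

The general fibre of $X\to\cA_I$ is a surface, and it is a product with one factor of positive dimension for each component. There are therefore two components, each giving a curve, and
\begin{equation}
 X=B\times_ZB'\;.
\end{equation}
Here $Z\subset\cA_I$ is cut out by the equations which involve only $I$, and $B$, $B'$ are obtained by adding the rows and equations of one component. The fibres of $B$ and $B'$ have non-zero intersection class, so they are never empty, and $X$ maps onto $B$, $B'$ and $Z$. These three varieties are thus connected, and smooth by independence of the differentials. They have no holomorphic one-forms or two-forms, so $Z\cong\IP^1$ and $\chi(\cO_B)=1$.

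The general fibre of $B$ is connected. Indeed, its Koszul resolution can contribute to $H^0(\cO)$ beyond the constants only if some $p\ge1$ equations involve only factors of total dimension $p$. The corresponding $J_j$ would then be trivial on the fibre, contrary to $j\notin I$. By adjunction, $K_B$ is a pull-back from $Z$. Kodaira's canonical bundle formula now shows that $B$ is a relatively minimal genus one fibration without multiple fibres, and that $-K_B$ is the fibre class. So $B$ is rational, and any $(-1)$-curve is a section. The same holds for $B'$, which proves the claim.

\section{Examples}\label{sec:ex}

We now compute $\GY$ for four families, beginning with the exceptional case just found.

\subsection{CICY quotients with an infinite symmetry}\label{sec:schoen}

Let $X=B\times_{\IP^1}B'$ be a Schoen manifold. It has $h^{1,1}=h^{2,1}=19$, and $H^2(X)$ is $H^2(B)\oplus H^2(B')$ with the two fibre classes identified~\cite{Schoen}. The 15 entries of the CICY list with these Hodge numbers all describe this manifold~\cite{AGGL}. They include the numbers 14, 19, 20, 21 and 30~\cite{CCM,AGGL}. We write $\beta,\beta'$ for the two projections to $\IP^1$, and $B_z,B'_z$ for their fibres. The sets $\Delta,\Delta'\subset\IP^1$ of points with a singular fibre are disjoint, because $X$ is smooth.

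We have $c_2(X)=12(e+e')$, where $e,e'$ are the classes of the two elliptic curves in a fibre of $X\to\IP^1$. A nef class orthogonal to $c_2$ is numerically trivial on this fibre, so it is a multiple of the fibre class. Every automorphism therefore covers a M\"obius map. The generic fibres of $B$ and $B'$ are not isogenous over $\IC(z)$, since $\Delta\neq\Delta'$. Hence an automorphism is either a pair of automorphisms of $B$ and $B'$, or it exchanges the two surfaces.

It follows that all small deformations of $X$ are Schoen manifolds. After simultaneous resolution, the 24 Weierstrass coefficients of $B$ and $B'$ map to the 19-dimensional Kuranishi space. Each fibre lies over at most two orbits of ${\rm PGL}_2\times(\IC^*)^2$, so it has dimension at most five and the map is open. From now on we may take $Y$ to be very general.

\paragraph{The freely-acting group.}
Let $G_0\subset\Gf$ be the subgroup, of index one or two, which does not exchange $B$ and $B'$. Let $T\subset G_0$ be the kernel of the action of $\Gf$ on $\IP^1$, and put $\ell=|G_0/T|$. We derive the structure of $G_0$ in the form we need; it agrees with Ref.~\cite{BD}.

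An automorphism of a rational surface has a fixed point, so $G_0$ acts faithfully on both $B$ and $B'$. An element of $T$ has linear parts $\lambda,\lambda^{-1}$ on a general fibre, and freeness forces $\lambda=1$. Thus $T$ consists of translations by torsion sections.

Let $h\in G_0\setminus T$ fix $p\in\IP^1$ with derivative $\zeta\ne1$, and let $a_p,a'_p$ be its eigenvalues on the regular differentials of $B_p,B'_p$. The condition $F(h)=1$ reads $\zeta a_pa'_p=1$. If $h$ has no fixed point on $B_p$, the topological Lefschetz formula shows that it translates a smooth fibre or rotates a fibre of type $I_n$, so $a_p=1$. Hence $h$ is free of fixed points on exactly one of $B_p$ and $B'_p$. Since it has fixed points on both surfaces, we can label its two fixed points on $\IP^1$ so that
\begin{equation}\label{weights}
 a_0=1,\quad a_0'\neq1,\qquad a_\infty\neq1,\quad a_\infty'=1\;.
\end{equation}
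No element of $G_0$ exchanges $0$ and $\infty$, since it would conjugate $h$ to an element of $h^{-1}T$ with $a_\infty=1$. Every non-cyclic finite subgroup of ${\rm PGL}_2$ has an element which exchanges the fixed points of another. So $G_0/T\cong\IZ_\ell$, and Eq.~\eqref{weights} holds for all $h\in G_0\setminus T$ with the same labels. For $\ell=1$ we let $0,\infty$ be any points outside $\Delta\cup\Delta'$.

Next we apply property (iv). For $z\in\Delta$ let $V_z$ be the span of the components of $B_z$, modulo the whole fibre, and let $K\subset G_0$ be the stabiliser of $z$. The cycles $C\times\delta$, with $C$ a component of $B_z$ and $\delta$ a loop in $B'_z$, lie in a divisor. Up to sign, their intersection form is the product of the non-degenerate forms on $V_z$ and $H_1(B'_z)$. Cycles over different points are disjoint, so summing over the orbit of $z$ gives
\begin{equation}\label{vertical}
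 \big(V_z\otimes H_1(B'_z)\big)^K=0\;.
\end{equation}
For $z\neq0$ the group $K$ acts on $B'_z$ by translations. It must then be transitive on the components of $B_z$, and so $B_z$ has type $I_n$, $II$, $III$ or $IV$. If $B_0$ were singular, it would be a cycle of curves whose stabilisers lie in $T$. Then $V_0\otimes\IC$ would contain every non-trivial character of $G_0/T$, which contradicts Eqs.~\eqref{weights} and \eqref{vertical}. Hence $B_0$ is smooth and $G_0$ acts on it freely by translations. The same holds for $B'_\infty$. In particular $G_0$ is abelian.

\paragraph{Commuting translations.}
Let $M$ be the group of sections of $B$ whose translations commute with $G_0$, and define $M'$ in the same way. By transitivity, the fibre class spans the invariant vertical classes. The Shioda-Tate formula then gives $\dim H^2(B,\IQ)^{G_0}=2+r$, where $r$ is the rank of $M$. Thus $\chi(B/G_0)=r+4$.

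We compute this Euler number by the averaging argument used for K3 surfaces in Ref.~\cite{Mukai}. An element $h\in G_0$ of order $n>1$ preserves the two-form with a simple pole along $B_0$, since it preserves the residue. Its fixed points are therefore isolated, with eigenvalues $\lambda^{\pm1}$ which are primitive $n$-th roots of unity. The holomorphic Lefschetz formula reads $\sum|1-\lambda|^{-2}=1$, summed over the fixed points. The mean of $|1-\lambda|^{-2}$ over the primitive roots is $\psi(n)/12$, where $\psi(n)=n\prod_{p|n}(1+1/p)$. Averaging over the generators of $\langle h\rangle$ shows that there are $12/\psi(n)$ fixed points, and so
\begin{equation}\label{rank}
 r=\frac1{|G_0|}\sum_{h\in G_0}\frac{12}{\psi({\rm ord}\,h)}-4\;.
\end{equation}
The fixed point numbers must be integers and $r$ must be non-negative. For finite subgroups of an elliptic curve this leaves the groups of Ref.~\cite{BD}:
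\begin{equation}\label{ranks}
\begin{array}{c|ccccc}
 G_0&1&\IZ_2&\IZ_3,\ \IZ_2^2&\IZ_4&\IZ_5,\ \IZ_6,\ \IZ_4{\times}\IZ_2,\ \IZ_3^2\\\hline
 r&8&4&2&1&0
\end{array}
\end{equation}
Since $\chi(Y)=0$, taking invariants in $H^2(X)$ gives
\begin{equation}\label{hodge}
 h^{2,1}(Y)=h^{1,1}(Y)=\begin{cases}2r+3&\text{if }\Gf=G_0,\\ r+2&\text{if }\Gf\neq G_0.\end{cases}
\end{equation}

In Appendix~\ref{app:proofs} we prove two further facts. First, $T$ is the whole torsion subgroup of $M$, so that $M\cong M'\cong\IZ^r\times T$. Second, every element of the normaliser of $\Gf$ is, up to multiplication by $\Gf$, a fibrewise map
\begin{equation}\label{affine}
 g(x,y)=(\epsilon x+s,\ \epsilon'y+s'),\qquad\epsilon,\epsilon'=\pm1,
\end{equation}
with sections $s,s'$. So $\GY$ is the group of maps~\eqref{affine} which normalise $\Gf$, divided by $T$. Note that $F(g)=\epsilon\epsilon'$.

\paragraph{The normaliser.}
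Suppose that $g$ normalises $G_0$. Restriction to $B_0$ and to $B'_\infty$ shows that
\begin{equation}
 ghg^{-1}=h^\epsilon=h^{\epsilon'}\qquad\text{for all }h\in G_0\;.
\end{equation}
The solutions with $\epsilon=\epsilon'=1$ form $M\times M'$. A minus sign requires $\ell\le2$, because $g$ acts trivially on $\IP^1$. Unequal signs require $h^2=1$ for all $h\in G_0$.

These conditions are also sufficient, because for $\ell\le2$ there is a map $\nu(x)=\xi-x$ of $B$ which inverts $G_0$. For $\ell=1$ take $\xi=0$. For $\ell=2$ write some $h\in G_0\setminus T$ as $h(x)=\alpha x+\xi$, where $\alpha$ preserves the zero section and $\alpha^2=1$. Then $\nu h\nu(x)=\alpha x-\alpha\xi=h^{-1}(x)$, and $\nu$ also inverts $T$. Since $(M\times M')/T\cong\IZ^{2r}\times T$, this settles the case $\Gf=G_0$.

Otherwise choose $\sigma\in\Gf\setminus G_0$. If $\ell>1$ it exchanges $0$ and $\infty$, by Eq.~\eqref{weights}. In all cases it therefore covers an involution $\iota$ of $\IP^1$, and $\sigma^2\in T$. Using $\sigma$ to identify $B'$ with $B$, we can write
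\begin{equation}\label{swap}
 X=\{(x,y)\in B\times B\,:\,\beta(x)=\iota\beta(y)\},\qquad\sigma(x,y)=(y+\tau_0,\,x),
\end{equation}
with a torsion section $\tau_0$. A translation $(s,s')\in M\times M$ normalises $\Gf$ exactly when its commutator $(s-s',s'-s)$ with $\sigma$ lies in $T$. The elements of $T$ of the form $(u,-u)$ make up the subgroup
\begin{equation}
 T^-=\{\tau\in T\,:\,\sigma\tau\sigma^{-1}=\tau^{-1}\}\;.
\end{equation}
The normalising translations thus form a group $M\times T^-$, with coordinates $s$ and the commutator. Its subgroup $T$ projects isomorphically onto the torsion of $M$, so the quotient by $T$ is $\IZ^r\times T^-$. Unequal signs cannot occur, since their commutator with $\sigma$ would act trivially on $\IP^1$ without being a translation. For $\ell\le2$ the map $(x,y)\mapsto(\nu(x)+\tau_0,\nu(y))$ inverts both $G_0$ and $\sigma$, so $\epsilon=\epsilon'=-1$ does occur.

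For an abelian group $\Lambda$, write $\Dih(\Lambda)=\Lambda\rtimes\IZ_2$, with $\IZ_2$ acting by inversion. Put $\Lambda=\IZ^{2r}\times T$ if $\Gf=G_0$, and $\Lambda=\IZ^r\times T^-$ otherwise. An involution of the form~\eqref{swap} has fixed points, so groups of exponent two satisfy $\Gf=G_0$. We have found that
\begin{equation}\label{main}
 \GY\cong\begin{cases}
 \Dih(\IZ^r)\times\Dih(\IZ^r)\times T&\text{if }\Gf=1,\ \IZ_2\text{ or }\IZ_2^2,\\
 \Dih(\Lambda)&\text{for all other }\Gf\text{ with }\ell\le2,\\
 \Lambda&\text{if }\ell\ge3.
 \end{cases}
\end{equation}
There are R-symmetries in the first case and in no other. For $\Gf=1$ this is the known group of Refs.~\cite{Namikawa,GM}.

\subsection{Quotients of four quadrics and their splits}\label{sec:quadrics}

For $0\le k\le4$ consider the three-fold $X\subset(\IP^1)^k\times\IP^7$ defined by
\begin{equation}\label{splits}
 A_i(x)\,u_i=0\quad(i=1,\dots,k),\qquad Q_j(x)=0\quad(j=k+1,\dots,4),
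\end{equation}
where $u_i\in\IP^1$, the $A_i$ are $2\times2$ matrices of linear forms and the $Q_j$ are quadrics. Its Hodge numbers are $(k+1,\,65-7k)$. The CICYs 7861, 7823, 7735 and 7491 belong to the families with $k=0,1,2,3$, and 6788 and 6836 belong to $k=4$~\cite{CCM}. In their listed form, some pairs of equations in~\eqref{splits} are replaced by one equation $au^2+2buv+cv^2=0$, with $a,b,c$ linear and one coordinate fewer. Adding a coordinate $y$ and taking
\begin{equation}\label{extra}
 A=\begin{pmatrix}a&b+y\\b-y&c\end{pmatrix}
\end{equation}
gives an isomorphic manifold of the form~\eqref{splits}. Deformations which involve $y$ need not be polynomial in the listed form.

Let $H$ be the hyperplane class of $\IP^7$. In the Koszul resolutions for $J_i$, $H$, $H+J_i$ and $2H$, every term after the first is acyclic, except those which give the equations~\eqref{splits} and the quadrics $Q_i=\det A_i$. All sections of these line bundles are therefore polynomial, and their higher cohomology vanishes. By the Euler and normal sequences, all small deformations are again of the form~\eqref{splits}. Moreover $V=H^0(X,H)$ has dimension eight, and there is an exact sequence
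\begin{equation}\label{Qseq}
 0\to W\to{\rm Sym}^2V\to H^0(X,2H)\to0,\qquad W=\langle Q_1,\dots,Q_4\rangle\;.
\end{equation}

The nef cone is spanned by $H$ and the $J_i$. Indeed, $A_i$ and the other three quadrics have a common zero in $\IP^7$, over which $X$ contains the $i$-th $\IP^1$. The projection to $(\IP^1)^k$ also contracts a curve. This is clear for $k\le2$. For $k=3$ or $4$, the manifold would otherwise be a finite double cover of $(\IP^1)^3$ or a hypersurface in $(\IP^1)^4$, with $h^{1,1}=k$ by the Lefschetz theorem. Since $H$ is the only generator with positive cube, every automorphism fixes $H$, permutes the $J_i$, and is linear in this presentation.

\paragraph{Normal form.}
Now let $\Gf=\IZ_2^a$ with $a\ge1$, and lift $h\neq1$ to $V$ with $h^2=1$. As $h$ acts freely, its traces on $V$ and $H^0(X,2H)$ vanish. By Eq.~\eqref{Qseq} its trace on $W$ is four, so it fixes every $Q_i$. This property determines the lift up to sign, so products of such lifts also square to one, and the lifts commute. Hence $V$ is a multiple of the regular representation. The coordinates fall into $2^a$ blocks $x_\chi$ of size $8/2^a$, and all $Q_i$ are block diagonal.

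We have $A_i(hx)=PA_i(x)P'$ with $P^2=P'^2=1$. If $P$ or $P'$ were scalar, $\det A_i$ would vanish on one of the two fixed $\IP^3$'s of $h$. The other three quadrics have a common zero there, and $h$ would have a fixed point over it. So for $k\ge1$ the group acts faithfully on $\IP^1$ through both $P$ and $P'$, and $a\le2$. For $a=1$ the diagonal entries of $A_i$ are arbitrary linear forms in one block, and the off-diagonal entries are arbitrary in the other. For $a=2$ we have
\begin{equation}\label{pauli}
 A_i=\sum_\chi l_{i\chi}(x_\chi)\,\sigma_\chi,\qquad Q_i=\sum_\chi\pm\,l_{i\chi}^2\;,
\end{equation}
with the unit and Pauli matrices $\sigma_\chi$ and arbitrary linear forms $l_{i\chi}$. By property (i) we may take all coefficients to be general.

\paragraph{The normaliser.}
Let $\Sigma_\chi\subset\IP(W)=\IP^3$ be the surface where the block $\chi$ of the quadric degenerates. For $a=3$ these are eight general planes. For $a=2$ they are four general quadric cones through the points $Q_1,\dots,Q_k$. Two such cones meet in a smooth elliptic curve, so the pair has finite stabiliser in ${\rm PGL}_4$. For $a=1$ they are two quartics from an irreducible family which contains all unions of two such cones. A general quartic of this family therefore has finite stabiliser. The general quartics are not all projectively equivalent, since pairs of cones depend on $16>\dim{\rm PGL}_4$ parameters.

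An element $g$ of the normaliser induces a map $\gamma\in{\rm PGL}(W)$ which permutes the $\Sigma_\chi$. Vary one of these surfaces and keep the others fixed. For $a=3$ or $2$, the map $\gamma$ sends six fixed planes, or two fixed cones, to fixed ones. For $a=1$ it cannot exchange the two quartics, so it preserves the fixed one. In each case $\gamma$ stays constant, and so it preserves the moving surface in all its positions. It thus preserves a general plane, or the vertex of a general cone, and $\gamma=1$.

Rescale $g$ so that it fixes each $Q_i$. It preserves each block, and it acts there by $\pm1$. This is clear for blocks of size one. On a larger block, the span of $Q_1,Q_2,Q_3$ contains a pencil with distinct eigenvalues, so these three forms have finite stabiliser. No non-scalar element of this stabiliser fixes a general $Q_4$.

For $k=0$ all block signs are symmetries, and $F(g)=\det g$. For $k\ge1$ and $a=2$, the map $g$ must act as $A_i\mapsto PA_iP'$ with $\det P\det P'=1$. This has determinant one on the four forms $l_{i\chi}$. The product of the four signs is then $+1$, which means $g\in\Gf$. For $a=1$ the block signs give only $\Gf$. The result for $\GY$ is
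\begin{equation}\label{quadres}
\begin{array}{c|ccc}
 \Gf&\IZ_2&\IZ_2^2&\IZ_2^3\\\hline
 k=0&1&\IZ_2\ \text{(regular)}&\IZ_2^4\ \text{(with R-symmetries)}\\
 1\le k\le4&1&1&\text{no free action}
\end{array}
\end{equation}

\subsection{Quotients of hypersurfaces in two del Pezzo surfaces}\label{sec:dp}

The CICYs 2564, 2566 and 2568 have Hodge numbers $(12,28)$. They are anticanonical hypersurfaces in $Z=S\times S'$, where each factor is an intersection of two quadrics in $\IP^4$ or a surface of degree $(1,1,2)$ in $(\IP^1)^3$~\cite{CCM}. Both are weak del Pezzo surfaces of degree four. Let $\Gf=\IZ_2$ or $\IZ_2^2$ act on $Z$, as it does in Braun's list. No element exchanges the factors, since its fixed surface would meet $X$.

The pair $(Z,X)$ is unobstructed, because $H^2(T_Z)$ and $H^1(N_{X/Z})$ vanish. The kernel of $T_Z(-\log X)\to T_X$ is $\Omega_Z^3$, which has no cohomology in degrees up to two. So $X$ and the pair have the same deformations, equivariantly, and we may take $Y$ to be very general.

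Then $S$ and $S'$ are del Pezzo surfaces. Otherwise let $C$ be a connected component of the union of the $(-2)$-curves of, say, $S$. Its preimage in $X$ is $C\times E$, with an anticanonical curve $E\subset S'$. The curve $E$ is smooth, because the derivative of the equation normal to a $(-2)$-curve vanishes somewhere on that curve. An element of $\Gf$ which preserves the tree $C$ has a fixed point on it, so it acts on $E$ by a translation. Since $C^2<0$, the cycles $C\times\delta$ violate property (iv), just as in Eq.~\eqref{vertical}.

A smooth anticanonical divisor in a Fano four-fold has the same nef cone as the four-fold~\cite{Kollar}. The nef cones of $S$ and $S'$ are its only six-dimensional faces on which the cubic form vanishes. Hence every automorphism of $X$ comes from $Z$.

As $X$ is ample, an element $h\neq1$ of $\Gf$ has only isolated fixed points on $S$ and $S'$. By the holomorphic Lefschetz formula, it has trace one on both $H^0(-K_S)$ and $H^0(-2K_S)$. It thus acts trivially on the pencil of quadrics which defines $S\subset\IP^4$. In coordinates $x_0,\dots,x_4$ which diagonalise this pencil, $h$ changes exactly two signs. The same holds for the coordinates $y_j$ of $S'$. The equation of $X$ is invariant, because it is non-zero at the fixed points. After renumbering it reads
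\begin{equation}
 \sum_{i,j}\mu_{ij}\,x_iy_j=0\;,
\end{equation}
where $\mu$ is block diagonal, with block sizes $(3,2)$ for $\Gf=\IZ_2$ and $(2,1,1,1)$ for $\Gf=\IZ_2^2$.

The two diagonal pencils and the blocks of $\mu$ can be varied freely. For general choices $S$ and $S'$ are not isomorphic, and their only automorphisms are sign changes. Those which preserve $X$ assign one sign to each block, the same for $x$ and $y$, and so they have $F=1$. Therefore
\begin{equation}\label{dpres}
 \GY=1\quad\text{for }\Gf=\IZ_2,\qquad\GY=\IZ_2\ \text{(regular)}\quad\text{for }\Gf=\IZ_2^2\;.
\end{equation}

\subsection{A CICY quotient with an apparent R-symmetry}\label{sec:5302}

The CICY 5302 has Hodge numbers $(6,30)$. It lies in $(\IP^1)^6$, with the factors grouped into three pairs, and there is one multilinear equation for each two of the pairs. We take $\Gf=\IZ_2^2$.

The intersection numbers are $J_iJ_jJ_k=2$ for distinct indices and zero otherwise. The only real classes with $D^2=0$ are the multiples of a single $J_i$. Automorphisms of any deformation therefore permute the $J_i$ and preserve $J$. By property (ii), $\GY$ acts on a polynomial member with general invariant coefficients.

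The Koszul resolution shows that $H^0(J_i)$ and $H^0(J_i+J_j)$, for $i\ne j$, are those of the ambient space, with no higher cohomology. It also shows that the three defining equations are the only multilinear relations among four of the factors. So automorphisms are linear and preserve the grouping into pairs. A free involution has trace zero on each of these section spaces which it preserves. It thus exchanges no factors and acts non-trivially on each. In particular $h^{1,1}(Y)=6$ and $h^{2,1}(Y)=12$.

Embed the three pairs as the quadrics $\sum a_\chi^2=\sum b_\chi^2=\sum c_\chi^2=0$ in $(\IP^3)^3$, with coordinates labelled by the four characters of $\Gf$. After relabelling, two of the equations are invariant, and $F=1$ forces the third to be invariant as well. They read
\begin{equation}
 \sum_\chi\alpha_\chi a_\chi b_\chi=\sum_\chi\beta_\chi b_\chi c_\chi=\sum_\chi\gamma_\chi c_\chi a_\chi=0\;.
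\end{equation}
The normaliser acts by signed permutations of the twelve coordinates. For general coefficients it consists of the sign changes common to $a$, $b$ and $c$, and the even ones form $\Gf$. The only candidate for a generic symmetry is therefore
\begin{equation}
 g:\ (a_\chi,b_\chi,c_\chi)\mapsto-(a_\chi,b_\chi,c_\chi)\quad\text{for one }\chi\;.
\end{equation}
It has $F(g)=-1$ and preserves all invariant polynomials. It exchanges the rulings of each quadric, so its trace on $H^2(Y)$ is zero. If it were generic, Eq.~\eqref{trace} would give $\chi(Y^g)=2+2\cdot13=28$.

The fixed locus of each of the four lifts of $g$ lies in a product of three conics. There it is cut out by general members of base point free systems of degrees $(2,2,0)$, $(0,2,2)$ and $(2,0,2)$, so it consists of 16 points. Hence $\chi(Y^g)=16$. The R-symmetry $g$ is broken by non-polynomial deformations, and
\begin{equation}\label{res5302}
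 \GY=1\;.
\end{equation}

\section{Results}\label{sec:results}

Two statements hold for all quotients, in particular for all 1695 in Braun's list. The first combines Section~\ref{sec:method} with Eqs.~\eqref{ranks} and \eqref{main}.

\medskip\noindent
\emph{Let $Y=X/\Gf$ be any free quotient of a CICY. Then $\GY$ is infinite if and only if $X$ is a Schoen manifold and $|G_0|\le4$. For every free quotient of a Schoen manifold, $\GY$ is given by Eq.~\eqref{main}.}
\medskip

The second concerns fixed points. If $\chi(Y)<0$, then $X$ is not a Schoen manifold and $\GY$ is finite. For a regular element $g\ne1$, the fixed locus consists of points and curves, and Eq.~\eqref{trace} gives $\chi(Y^g)\le\chi(Y)<0$. So $g$ fixes a curve of genus at least two. Since R-symmetries also have fixed points, \emph{no generic symmetry of a CICY quotient with negative Euler number acts freely}.

Formula~\eqref{main} goes beyond the nine groups of Ref.~\cite{LM} in three ways.
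\begin{itemize}
\item The group is infinite for every Schoen quotient with $|\Gf|\le4$. It is also infinite for $\Gf=\IZ_8$ and the quaternion group $\IQ_8$, where Eq.~\eqref{ranks} forces $G_0=\IZ_4$.
\item The dihedral groups $\ID_{10}$ and $\ID_{12}$, of orders 10 and 12, occur for the quotients with $\Gf=T=\IZ_5$ and $\IZ_6$ of Ref.~\cite{BD}.
\item Every $\IZ_2$ and $\IZ_2^2$ quotient of the Schoen manifold has generic R-symmetries. Ref.~\cite{LM} lists none for its $\IZ_2$ quotients.
\end{itemize}

Table~\ref{tab:compare} compares Eqs.~\eqref{main}, \eqref{quadres}, \eqref{dpres} and \eqref{res5302} with the table in Appendix B of Ref.~\cite{LM}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c||c|c|c||c|c|}
\hline
&&\multicolumn{3}{c||}{Ref.~\cite{LM}}&\multicolumn{2}{c|}{This paper}\\
CICY&$\Gf$&entries&with R&group&$\GY$&R-symmetry\\\hline\hline
14, 19, 20, 21, 30&all&124&15&finite&Eq.~\eqref{main}&for $\Gf=\IZ_2,\IZ_2^2$\\
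7861&$\IZ_2^3$&1&1&$\IZ_2^4$&$\IZ_2^4$&yes\\
7861&$\IZ_2^2$&1&0&$\IZ_2$&$\IZ_2$&no\\
2564, 2566, 2568&$\IZ_2^2$&37&7&$\IZ_2$&$\IZ_2$&no\\
7823&$\IZ_2^2$&1&1&$\IZ_2$&$1$&no\\
7735&$\IZ_2^2$&2&0&$\IZ_2$&$1$&no\\
7491&$\IZ_2^2$&15&15&$\IZ_2$&$1$&no\\
6788&$\IZ_2^2$&3&3&$\IZ_2$&$1$&no\\
6836&$\IZ_2,\IZ_2^2$&79&55&$\IZ_2,\IZ_2^2,\IZ_2^3$&$1$&no\\
5302&$\IZ_2^2$&16&16&$\IZ_2$&$1$&no\\\hline
total&&279&113&&&\\\hline
\end{tabular}
\caption{\it Linear symmetries of the polynomial families and full generic symmetry groups.}\label{tab:compare}
\end{table}

The table contains all 113 quotients listed with an R-symmetry. \emph{Exactly 16 of them have a generic R-symmetry}: the 15 Schoen quotients and the $\IZ_2^3$ quotient of four quadrics. The last six rows contain 116 quotients for which $\GY$ is trivial. This does not contradict the computation of Ref.~\cite{LM}. It shows that in these cases the polynomial family is a locus of enhanced symmetry.

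The earlier computations provide two checks. For Schoen quotients with $|\Gf|=16$ and $\ell\le2$, Eq.~\eqref{main} allows only $\IZ_2^2$, $\IZ_2^3$, $\ID_8$ and $\IZ_2\times\ID_8$. These are precisely the groups found in Ref.~\cite{LM} for the 19 listed quotients of CICY 21 by groups of order 16. Also, for $k=4$ the normal form~\eqref{pauli} has $4\cdot7-15=13$ moduli. This agrees with the Hodge numbers $(5,13)$ found in Ref.~\cite{CGL} for all 78 quotients of CICY 6836 by $\IZ_2^2$.

For the Schoen entries, the value of Eq.~\eqref{main} depends on the subgroups $T$ and $G_0$, which are read off from the generators of $\Gf$. We have not matched these to the individual symmetry numbers in Braun's list. The counts above do not depend on this. For the other 102 entries of Ref.~\cite{LM}, and for the unlisted quotients outside our four families, we have only the two general statements.

\section{Conclusion}\label{sec:concl}

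We have studied the generic symmetries of CICY quotients without assuming that symmetries are linear or that deformations are polynomial. Dropping the first assumption enlarges the groups, and makes them infinite for many quotients of the Schoen manifold and for no other CICY quotient. Dropping the second removes at least 116 of the 381 known cases, and 97 of the 113 known cases of R-symmetry.

Both effects matter for model building. An infinite group $\GY$ acts non-trivially on the K\"ahler moduli, and only a finite subgroup is unbroken at a given K\"ahler class. A symmetry which is confined to the polynomial family, on the other hand, protects couplings only if the non-polynomial moduli are stabilised on that locus.

The natural next step is to treat the remaining quotients. Eq.~\eqref{trace} is a quick test for any candidate symmetry, and the linear presentations of Ref.~\cite{Wang} should make a complete search possible for many manifolds. It would be interesting to know whether the $\IZ_2^3$ quotient of four quadrics is the only CICY quotient with negative Euler number and a generic R-symmetry.

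\appendix
\section{Torsion sections and special automorphisms}\label{app:proofs}

We prove the two facts quoted in Section~\ref{sec:schoen}, for very general $Y$.

\paragraph{The torsion subgroup of $M$ is $T$.}
On a rational elliptic surface, a non-zero torsion section $s$ satisfies $\sum_z{\rm contr}_z(s)=2$~\cite{Shioda}. The local term vanishes on the identity component. It equals $j(n-j)/n$ on the $j$-th component of $I_n$, and $1/2$ or $2/3$ on the other components of $III$ or $IV$. Torsion sections also inject into the group of smooth points of every fibre. If $s\in M\setminus T$ were torsion, we would have
\begin{equation}\label{height}
 \sum_z\sum_{\tau\in T}\big({\rm contr}_z(s+\tau)-{\rm contr}_z(\tau)\big)=2|T|-2(|T|-1)=2\;.
\end{equation}
A fibre on whose components $T$ is transitive contributes zero. By Eq.~\eqref{vertical}, the only other possibility is $B_\infty$ with $\ell>1$, where $G_0$ is still transitive.

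If $B_\infty$ has type $III$ or $IV$, then $T$ embeds in a component group of prime order. As $T$ is not transitive, it is trivial, and the sum is at most $2/3$. If $B_\infty$ has type $I_n$, then $a_\infty=-1$ and $\ell=2$, and the elements outside $T$ reflect the cycle. Since $T$ commutes with a reflection and has two orbits, either $n=2$ and $T$ preserves both components, or $n=4$ and $T$ rotates the cycle by two steps. The part of $T$ in the identity component is both inverted and centralised by the reflection, so it has order at most two. The sum is then at most $|T|/2\le1$ for $n=2$, and at most $|T|/4\le1$ for $n=4$. Every case contradicts Eq.~\eqref{height}.

\paragraph{The normaliser has the form~\eqref{affine}.}
We must show that every $g$ in the normaliser acts on $\IP^1$ like an element of $\Gf$, and that the $j$-invariants of $B$ and $B'$ are not constant. The second statement ensures that fibrewise automorphisms have linear parts $\pm1$.

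Let $k_{\rm m}$ and $k_{\rm a}$ count the $G_0$-orbits of multiplicative and additive singular fibres of $B$, leaving out $B_\infty$. Put $k=k_{\rm m}+k_{\rm a}$, and define $k'$ for $B'$, leaving out $B'_0$. By transitivity, these orbits contribute one and two, respectively, to $\chi(B/G_0)=r+4$. For $\ell>1$ the fibre $B_\infty$ contributes two, since $a_\infty\ne1$. Hence
\begin{equation}\label{orbits}
 k_{\rm m}+2k_{\rm a}=\begin{cases}r+4&\text{if }\ell=1,\\r+2&\text{if }\ell>1.\end{cases}
\end{equation}
If $j$ is constant, there are no multiplicative fibres. We also have $|\Delta|\ge3$. Otherwise $j$ would be constant, and two fibres of types $II$, $III$ or $IV$ cannot have total Euler number twelve.

The discriminant $\delta$ of $B$ is therefore not a sixth power. By the Mordell-Weil theorem over $\IC(z)$, the equation $4f^3+27f'^2=\delta$ has only countably many solutions for the Weierstrass coefficients $f,f'$. So $(\Delta,\Delta')$ determines $X$ up to countably many choices. As $Y$ varies, these point sets must then depend on at least $h^{2,1}(Y)$ parameters modulo M\"obius maps.

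Let $\ell>1$. If $\Gf=G_0$, the point sets have at most $k+k'-1\le2r+3$ parameters. Otherwise we normalise $\iota(z)=1/z$, so that $\Delta'=1/\Delta$, and there are at most $k\le r+2$. By Eq.~\eqref{hodge} equality holds in both cases. So $k_{\rm a}=0$ and $j$ is not constant. Moreover the $r+2\ge2$ values of $z^\ell$ on $\Delta\cap\IC^*$ are general, and for $\Gf=G_0$ they are independent of those on $\Delta'$.

By Eq.~\eqref{weights}, $g$ acts as $z\mapsto cz$ if it preserves the two surfaces, and as $z\mapsto c/z$ if it exchanges them. In the first case $c^\ell$ preserves a general set of at least two points, so $c^\ell=1$. The second case is impossible for $\Gf=G_0$, by independence. For $\Gf\neq G_0$ it reduces to the first on multiplying by $\sigma$.

Let $\ell=1$. If $j$ were constant, then $k=(r+4)/2\ge3$, so $r>0$. The number of parameters would be at most $k+k'-3\le3r/2+3$ for $\Gf=G_0$, and at most $k+2-3=r/2+1$ otherwise. Both contradict Eq.~\eqref{hodge}. It remains to consider the M\"obius map $\gamma$ induced by $g$. Note that $\Delta$ and $\Delta'$ have finite stabilisers in ${\rm PGL}_2$.

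For $\Gf=T$ we deform $Y$ by replacing $\beta'$ with $c\circ\beta'$, for $c\in{\rm PGL}_2$ near the identity. By property (i), $\gamma$ extends to a family $\gamma_c$. If $g$ preserves the surfaces, then $\gamma_c$ and $c^{-1}\gamma_cc$ are constant, so $\gamma$ is central and hence trivial. If $g$ exchanges them, then $c^{-1}\gamma_c$ and $\gamma_cc$ are constant. This gives $\gamma c\gamma^{-1}=c^{-1}$ for all $c$, which is impossible in a non-abelian group.

For $\Gf\ne T$ we multiply by $\sigma$ if necessary, so that $g$ preserves the surfaces. Then $\gamma$ stabilises $\Delta$ and commutes with $\iota$. The involution $\iota$ in Eq.~\eqref{swap} can be varied freely while $\gamma$ stays constant, so again $\gamma=1$.

\section{Symmetries of Schoen quotients}\label{app:table}

Table~\ref{tab:schoen} evaluates Eq.~\eqref{main} for $\Gf=G_0$ and all subgroups $T$ with cyclic quotient. The corresponding actions are classified in Ref.~\cite{BD}. For $\Gf\neq G_0$, the group is $\Dih(\IZ^r\times T^-)$ if $\ell\le2$ and $\IZ^r\times T^-$ if $\ell\ge3$.

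\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\Gf$&$h^{1,1}=h^{2,1}$&$\ell=1$&$\ell=2$&$\ell\ge3$\\\hline\hline
$1$&19&$\Dih(\IZ^8)^2$&--&--\\
$\IZ_2$&11&$\Dih(\IZ^4)^2\times\IZ_2$&$\Dih(\IZ^4)^2$&--\\
$\IZ_2^2$&7&$\Dih(\IZ^2)^2\times\IZ_2^2$&$\Dih(\IZ^2)^2\times\IZ_2$&--\\\hline
$\IZ_3$&7&$\Dih(\IZ^4\times\IZ_3)$&--&$\IZ^4$\\
$\IZ_4$&5&$\Dih(\IZ^2\times\IZ_4)$&$\Dih(\IZ^2\times\IZ_2)$&$\IZ^2$\\
$\IZ_5$&3&$\ID_{10}$&--&$1$\\
$\IZ_6$&3&$\ID_{12}$&$\ID_6$&$\IZ_2\ (\ell=3)$, $1\ (\ell=6)$\\
$\IZ_4\times\IZ_2$&3&$\IZ_2\times\ID_8$&$\ID_8\ (T=\IZ_4)$, $\IZ_2^3\ (T=\IZ_2^2)$&$\IZ_2$\\
$\IZ_3^2$&3&$\IZ_3^2\rtimes\IZ_2$&--&$\IZ_3$\\\hline
\end{tabular}
\caption{\it Generic symmetry groups of Schoen quotients with $\Gf=G_0$, where $\ell$ is the order of the action on the base. Only the first three rows contain R-symmetries.}\label{tab:schoen}
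\end{table}

\end{document}
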